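\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}

\title{Sharp Morse index stability for Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
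\maketitle

\begin{abstract}
We compare the Morse index and the nullity of a bubbling sequence of Yang--Mills connections in dimension 4 with those of its limit. Each neck carries an explicit finite-dimensional quadratic form, the Hessian of the interaction energy of its two ends. Its negative directions raise the known lower bound for the index, and its positive directions lower the upper bound for the index plus nullity. The upper bound also contains a count of gluing parameters, without which it is false. Both inequalities hold for every bubble tree and every compact group. For any number of bubbles, there are sequences for which both are equalities.
\end{abstract}

\section{Introduction}

Instantons, whose moduli spaces underlie Donaldson theory \cite{DK}, minimise the Yang--Mills energy of a four-manifold. For $\SU(2)$ over the round sphere they are the only stable critical points \cite{BL}, but unstable ones exist \cite{SSU}. A Morse theory for this energy has to say what becomes of the index when compactness fails. We give two-sided bounds for it which are sharp.

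Let $(M^4,h)$ be closed and connected, and let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$. At a critical point $A$ of $\YM(h,A)=\frac12\int_M|F_A|^2_h\,\mathrm{vol}_h$, the second variation is
\[
Q_A(a)=\int_M|d_Aa|^2+\langle F_A,[a\wedge a]\rangle .
\]
We write $\ind(A)$ for its index, $\nul(A)=\dim(\ker Q_A\cap\ker d_A^*)$ for its nullity modulo gauge, and $\varsigma(A)=\ind(A)+\nul(A)$. The dimension of the space of parallel sections of the adjoint bundle is denoted by $\stab(A)$. These numbers are conformal invariants. Weak Yang--Mills connections are smooth in suitable gauges, so we work with smooth ones.

\begin{definition}\label{tree}
Let $h_k\to h$ smoothly, and let $A_k$ be Yang--Mills connections for $h_k$ with bounded energy. Let $\{0,\dots,N\}$ be a tree with root $0$, and let $j^-$ be the parent of $j\ge1$. Let $B_0$ be a Yang--Mills connection on $X_0=(M,h)$ and, for $j\geq 1$, let $B_j$ be one on $X_j=S^4=\R^4\cup\{\infty\}$. We say that $A_k$ \emph{converges to the bubble tree} $(B_0,\dots,B_N)$ if the following hold.
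\begin{enumerate}
\item Each $j\ge1$ has charts $\xi\mapsto\exp_{p_k^j}(\rho_k^j\xi)$, defined with convergent $h_k$-orthonormal frames. The chart of $0$ is the identity and $\rho^0_k=1$. We have $\lambda_k^j:=\rho_k^j/\rho_k^{j^-}\to0$. In the chart of $j^-$, the points $p_k^j$ converge to some $q_j\ne\infty$, and children of the same vertex give distinct points.
\item Let $X_j^*$ be $X_j$ without its \emph{nodes}, namely the points $q_i$ with $i^-=j$ and, if $j\ge1$, the point $\infty$. In the chart of $j$, $A_k\to B_j$ in $C^\infty_{\rm loc}(X_j^*)$ up to gauge.
\item The energy of $A_k$ in the neck $\{\rho_k^j/\delta\le \mathrm{dist}(\cdot,p_k^j)\le\delta\rho_k^{j^-}\}$ tends to $0$ when $k\to\infty$ and then $\delta\to0$.
\item Parallel transport along this neck converges to an identification of the fibre of $B_{j^-}$ at $q_j$ with the fibre of $B_j$ at $\infty$.
\end{enumerate}
\end{definition}

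For a fixed metric, every sequence with bounded energy has a subsequence satisfying 1--3; see \cite[Theorem VII.3]{Riv} and \cite{WY}. Condition 4 holds along a further subsequence; see \cite{Yin} or Lemma \ref{middle}. Flat bubbles are allowed, and they contribute zero to the bounds below.

Index bounds under bubbling were obtained for harmonic maps by Yin \cite{YinHM}, Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}. For Yang--Mills connections, the main theorem of Gauvrit and Laurain \cite{GL} states that, for $k$ large,
\begin{equation}\label{GL}
\ind(A_k)\ge\sum_{j=0}^N\ind(B_j),\qquad \varsigma(A_k)\le\sum_{j=0}^N\varsigma(B_j).
\end{equation}
The same bounds are stated for the Sacks--Uhlenbeck relaxation in \cite{GLR}.

The second inequality needs a correction. An $\SU(2)$ instanton of charge two on $S^4$ has nullity $13$, and it can split into two instantons of nullity $5$ (Section \ref{examples}). The argument of \cite{GL} fixes the gauge of a bubble on $\R^4$, and gauge fixing is not conformally invariant. If the nullity of each bubble is read as that of the gauge-fixed operator on $\R^4$, then by Lemma \ref{framed} the inequality becomes
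\begin{equation}\label{GL2}
\varsigma(A_k)\le\sum_{j=0}^N\varsigma(B_j)+\sum_{j=1}^N\big(\dim G-\stab(B_j)\big).
\end{equation}
We improve both \eqref{GL2} and the first inequality of \eqref{GL}.

The improvement comes from the ways in which $B_j$ can be attached to its parent. Give the parent the metric $h$ if $j^-=0$, and the Euclidean metric of $\R^4$ otherwise. Let $Z_j$ be the manifold of pairs $(z,z')$ of the following kind.
\begin{itemize}
\item $z$ consists of a point of the parent, an orthonormal frame there, and a point of the principal bundle of $B_{j^-}$ above it. It determines the components $P(z)\in\Lambda^2\R^4\otimes\mathfrak g$ of $F_{B_{j^-}}$ and $\Rm(z)$ of the Riemann tensor. Our sign convention is $h_{ab}=\delta_{ab}-\frac13\Rm_{acbd}x_cx_d+O(|x|^3)$ in normal coordinates.
\item $z'$ consists of a M\"obius map $\theta$ of $S^4$ and a point of the principal bundle of $B_j$ above $\theta(\infty)$. It determines the components $R(z')\in\Lambda^2\R^4\otimes\mathfrak g$ of $F=F_{\theta^*B_j}$ at $\infty$, in the coordinates $y=\xi/|\xi|^2$. It also determines the stress-energy tensor $T_{ab}(z')=\sum_c\langle F_{ac},F_{bc}\rangle-\frac12|F|^2\delta_{ab}$ on $\R^4$.
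\end{itemize}
With $\langle P,R\rangle=\sum_{a<b}\langle P_{ab},R_{ab}\rangle$, the \emph{interaction energy} is
\begin{equation}\label{W}
W_j(z,z')=-\pi^2\langle P(z),R(z')\rangle+\frac16\,\Rm_{acbd}(z)\int_{\R^4}T_{ab}(z')\,\xi_c\xi_d\,d\xi .
\end{equation}
The sequence selects a point $(z_j,z_j')\in Z_j$, given by $q_j$, the limiting frame, $\theta=\mathrm{id}$, and two points of the bundles matched by condition 4. We write $n_\pm(H)$ for the numbers of positive and negative eigenvalues of a quadratic form $H$.

\begin{theorem}\label{main}
Let $A_k$ converge to the bubble tree $(B_0,\dots,B_N)$. Then $(z_j,z'_j)$ is a critical point of $W_j$. Let $H_j$ be the Hessian of $W_j$ there, and set
\[
\gamma_k=N\dim G-\sum_{j=0}^N\stab(B_j)+\stab(A_k).
\]
For $k$ large enough,
\begin{align}
\ind(A_k)&\ \ge\ \sum_{j=0}^N\ind(B_j)+\sum_{j=1}^Nn_-(H_j),\label{lower}\\
\varsigma(A_k)&\ \le\ \sum_{j=0}^N\varsigma(B_j)+\gamma_k-\sum_{j=1}^Nn_+(H_j).\label{upper}
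\end{align}
\end{theorem}

Since $\stab(A_k)\le\stab(B_0)$ by Lemma \ref{gauge}, \eqref{upper} implies \eqref{GL2}. The next result shows that all the new terms are attained.

\begin{theorem}\label{sharp}
Let $M$ be the round sphere.
\begin{enumerate}
\item For every bubble-tree convergent sequence of anti-self-dual $\SU(2)$ connections, all $H_j$ vanish and \eqref{lower}, \eqref{upper} are equalities. For some such sequences, the second inequality of \eqref{GL} fails.
\item For every $N\ge1$ there is a sequence of Yang--Mills $\Sp(N+1)$ connections with $N$ bubbles such that all $B_j$ are stable, $n_-(H_j)=1$, $n_+(H_j)=3$, and \eqref{lower}, \eqref{upper} are both equalities. In particular $\ind(A_k)=N$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} does not always give the exact index, and no formula involving only the limit can do so (Remark \ref{noformula}). The right-hand sides of \eqref{lower} and \eqref{upper} differ by $\sum_j\nul(B_j)+\gamma_k-\sum_j\operatorname{rank}H_j$. Since $W_j$ is homogeneous under dilations of the bubble, the scale is always a null direction of $H_j$, and we do not decide its sign for $Q_{A_k}$. Suppose that the scales are the only degeneracy, in the sense that $\nul(B_0)=0$ and $\operatorname{rank}H_j=\nul(B_j)+\dim G-\stab(B_j)-1$. Then the theorem determines the index up to one unit per bubble.

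The first term of \eqref{W} is the classical interaction used by Taubes in his Morse theory for $\YM$ \cite{T1,T2}. Isobe and Marini \cite{IM} studied the Hessian of such a term to construct solutions of a Dirichlet problem. Criticality of $W_j$ under rotations, dilations and $G$ corresponds to the balancing conditions of Yin \cite{Yin} and, with the curvature term, of Gauvrit \cite{G}; see also the obstruction of Waldron and Yin \cite{WY}. For instantons, $\gamma_k$ is the familiar count of gluing parameters \cite[Chapter 7]{DK}. For scalar critical equations, reading an index from a reduced energy goes back to Bahri, Li and Rey \cite{BLR}. Our contribution is to relate $H_j$ to the index of an arbitrary bubbling sequence, with no non-degeneracy assumption on the limit or on the tree.

Section 2 accounts for $\gamma_k$. Section 3 turns variations of $(z_j,z'_j)$ into almost Jacobi fields of $A_k$. The two theorems are proved in Section 4, and a neck estimate is proved in the appendix.

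\section{Second variation: gauge fixing and the nullity of a bubble}

Gauge invariance gives $\im d_A\subset\ker Q_A$. By the Weitzenb\"ock formula, the gauge-fixed form is
\begin{equation}\label{weitz}
\cQ_A(a):=Q_A(a)+\|d_A^*a\|_{L^2}^2=\|\nabla_Aa\|^2_{L^2}+\int\langle(\mathrm{Ric}+\mathcal F_A)a,a\rangle ,
\end{equation}
where the endomorphism $\mathcal F_A$ is linear in $F_A$. On a closed manifold, the splitting $\ker d_A^*\oplus\im d_A$ shows that $\cQ_A$ has index $\ind(A)$ and a kernel of dimension $\nul(A)$. On $\R^4$ the kernel can be larger.

\begin{lemma}\label{framed}
Let $B$ be Yang--Mills on $S^4$. Let $\cH$ be the completion, for the norm $\|\nabla_Ba\|_{L^2(\R^4)}$, of the smooth adjoint-valued $1$-forms with compact support in $\R^4$. Define $\cQ_B$ on $\cH$ with the Euclidean metric. Then
\[
\ind\cQ_B=\ind(B),\qquad\dim\ker\cQ_B=\nul(B)+\dim G-\stab(B).
\]
\end{lemma}

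\begin{proof}
The round and Euclidean Levi-Civita connections differ by a term of size $O((1+|\xi|)^{-1})$. Kato's and Hardy's inequalities, on $\R^4$ and near $\infty\in S^4$, therefore give $\cH=W^{1,2}(S^4)$ with equivalent norms. In this proof $d_B^*$ is Euclidean. Set $\mathcal C=\cH\cap\ker d_B^*$ and $\mathcal D=d_BW^{2,2}(S^4)\subset\ker Q_B$.

Given $a\in\cH\cap L^2(\R^4)$, minimise $\|a-d_B\phi\|_{L^2(\R^4)}$ over the completion of $C_c^\infty$ for the norm $\|d_B\phi\|_{L^2}$. This completion embeds in $L^4(\R^4)$. The minimiser $c=a-d_B\phi\in L^2$ satisfies $d_B^*c=0$ and $d_Bc=d_Ba-[F_B,\phi]\in L^2$. By \eqref{weitz}, $c\in\cH$, and hence $\phi\in W^{2,2}(S^4)$. We have obtained a linear map
\begin{equation}\label{proj}
\cH\cap L^2(\R^4)\ni a\longmapsto a-d_B\phi\in\mathcal C,\qquad \phi\in W^{2,2}(S^4)\cap L^4(\R^4).
\end{equation}

We have $\ind \cQ_B\le\ind(B)$ because $\cQ_B\ge Q_B$. For the converse, apply \eqref{proj} to a maximal negative subspace for $Q_B$ made of compactly supported forms.

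If $a\in\ker\cQ_B$, then $\langle d_B^*a,d_B^*b\rangle=0$ for $b\in\mathcal D$. By \eqref{proj} this holds for all $b\in C_c^\infty$, and by density for $b=a$. Thus $\ker\cQ_B=\ker Q_B\cap\mathcal C$. Each class of $\ker Q_B/\mathcal D$ has a representative which is smooth on $S^4$ and vanishes at $\infty$. Such a form is $O(|\xi|^{-3})$, so \eqref{proj} applies to it. Hence $\ker\cQ_B\to\ker Q_B/\mathcal D$ is onto. Its kernel is $d_B\mathcal K$, where
\[
\mathcal K=\{\phi\in W^{2,2}(S^4):d_B^*d_B\phi=0\}.
\]
It remains to prove that $\dim\mathcal K=\dim G$.

For $\phi\in\mathcal K$, the function $|\phi|$ is subharmonic on $\R^4$ and lies in $L^p(S^4)$ for all $p<\infty$. So $\phi=O(|\xi|^{1/2})$. In a radial gauge centred at $\infty$ we have $|B|+|\xi||\nabla B|=O(|\xi|^{-3})$, and interior estimates give $\Delta\phi=O(|\xi|^{-7/2})$. Near infinity, $\phi$ is thus the sum of a decaying Newtonian potential and a harmonic function of sublinear growth. It therefore has a limit $\phi(\infty)$, which determines $\phi$ by the maximum principle. So $\dim\mathcal K\le\dim G$.

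Conversely, extend each vector in the fibre at $\infty$, linearly, to a smooth section $\phi_0$ with $d_B\phi_0(\infty)=0$. Applying \eqref{proj} to $d_B\phi_0$ gives $\phi_0-\phi\in\mathcal K$. This section is nonzero when $\phi_0(\infty)\ne0$, since $\phi\in L^4(\R^4)$.
\end{proof}

From now on $A_k$ is as in Theorem \ref{main}. We put $\|a\|_k^2=\|\nabla_{A_k}a\|_{L^2(M)}^2+\|a\|^2_{L^2(M)}$. By Kato's and Sobolev's inequalities,
\begin{equation}\label{sob}
[a]_k:=\|a\|_{L^4}+\|d_{A_k}a\|_{L^2}\le C\|a\|_k .
\end{equation}
The left-hand side is conformally invariant.

\begin{lemma}\label{gauge}
For $k$ large, $\stab(A_k)\le\stab(B_0)$. There is a subspace $\mathcal G_k\subset\im d_{A_k}$ of dimension $\stab(B_0)-\stab(A_k)$ on which $\|d_{A_k}^*b\|_{L^2}\le o(1)\|b\|_{L^2}$.
\end{lemma}

\begin{proof}
A pointwise orthonormal family of $A_k$-parallel sections subconverges on $X_0^*$ to such a family for $B_0$. This gives the inequality. Next, cut off the parallel sections of $B_0$ near the nodes and transfer them to the bundle of $A_k$. By min-max, the first $\stab(B_0)$ eigenvalues of $d_{A_k}^*d_{A_k}$ on sections tend to $0$. Take for $\mathcal G_k$ the image under $d_{A_k}$ of the span of the corresponding eigensections.
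\end{proof}

\section{Contribution of the necks to the second variation}

\subsection{Structure of the connection in a neck}

Fix $j\ge1$ and write $A=A_k$, $\lambda=\lambda_k^j$ and $g=(\rho_k^{j^-})^{-2}h_k$. If $\xi$ is the chart of $j$, then $x=\lambda\xi$ are normal coordinates for $g$. We also use $y=\xi/|\xi|^2$, so that
\[
|x|\,|y|=\lambda .
\]
Thus $\{|y|\ge c\}$ denotes the ball $\{|x|\le\lambda/c\}$ of $M$. Fix a small $\delta>0$, the same for all $j$. In particular, $\{|x|\le4\delta\}\subset X_{j^-}$ and $\{|y|\le 4\delta\}\subset X_j$ contain one node each. Set
\[
D_j=\{|x|\le\delta\}\subset M,\qquad \cN=\{|x|\le\delta,\ |y|\le\delta\}.
\]
With $\tau=\log(|x|/\sqrt\lambda)$, the neck $\cN$ is a cylinder of length $\ell=\log(\delta^2/\lambda)$. On $\cN$, forms and their derivatives are measured with the product metric $d\tau^2+g_{S^3}$. Metrics enter $\YM$ only through their conformal class, and we compare them up to a conformal factor. For example, $g$ is the product metric up to $O(|x|^2)$. Constants may depend on $\delta$ but not on $k$.

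The first lemma compares $A$ with the solutions obtained by filling in either end of the neck. It is proved in Appendix \ref{app}.

\begin{lemma}\label{caps}
If $\delta$ is small and $k$ large, there are connection forms $A^o$ on the ball $\{|x|\le\delta\}$ and $A^i$ on the ball $\{|y|\le\delta\}$ with the following properties. They are in radial gauge. They are Yang--Mills for $g$ and $|dy|^2$, and converge smoothly to $B_{j^-}$ and $B_j$, respectively. In two trivialisations over $\cN$, both parallel along rays,
\[
A=A^o+w,\quad w=O(|y|^2),\qquad\text{respectively}\qquad A=A^i+w',\quad w'=O(|x|^2).
\]
These bounds hold with two derivatives. Moreover $w=0$ on $\{|x|=\delta\}$ and $w'=0$ on $\{|y|=\delta\}$.
\end{lemma}

For $P\in\Lambda^2\R^4\otimes\mathfrak g$, let $\alpha_P$ be the restriction of $\frac12\iota_xP$ to $S^3$. Then $d(|x|^2\alpha_P)=P$, so the forms $e^{\pm2\tau}\alpha_P$ lie in the kernel of $d^*d$ on the cylinder. From $\int_{S^3}x_ax_b=\frac{\pi^2}2\delta_{ab}$ we get
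\begin{equation}\label{alpha}
\langle\alpha_P,\alpha_R\rangle_{L^2(S^3)}=\tfrac{\pi^2}4\langle P,R\rangle .
\end{equation}

\begin{lemma}\label{middle}
The transition map between the two trivialisations subconverges in $C^2$ to a constant, which is the identification in condition 4. Normalise this constant to be $1$, and let $P=P(z_j)$, $R=R(z_j')$. Then, in $C^1_{\rm loc}(\R\times S^3)$,
\[
\lambda^{-1}w\to e^{-2\tau}\alpha_R,\qquad\lambda^{-1}w'\to e^{2\tau}\alpha_P .
\]
\end{lemma}

\begin{proof}
The transition map $\psi$ does not depend on $\tau$. At $\tau=0$ both connection forms are $O(\lambda)$, so $\psi^{-1}d\psi=O(\lambda)$ in $C^2$. This proves the first claim.

Let $\hat w,\hat w',\beta$ be subsequential limits of $w/\lambda$, $w'/\lambda$ and $\psi^{-1}d\psi/\lambda$. Then $\beta$ is closed, and $\hat w=O(e^{-2\tau})$, $\hat w'=O(e^{2\tau})$ in $C^1$. Since $A^o/\lambda\to e^{2\tau}\alpha_P$ and $A^i/\lambda\to e^{-2\tau}\alpha_R$, we have
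\[
\eta:=\hat w-e^{-2\tau}\alpha_R=\hat w'-e^{2\tau}\alpha_P+\beta .
\]
So $\eta$ is bounded and $d\eta$ decays at both ends. The Yang--Mills equation divided by $\lambda$ gives $d^*d\eta=0$, and integration by parts gives $d\eta=0$. As $\eta$ has no $d\tau$ component, it is independent of $\tau$. Letting $\tau\to+\infty$ gives $\eta=0$, and then $\tau\to-\infty$ gives $\beta=0$.
\end{proof}

\subsection{Moving the gluing data}

Let $s\mapsto(z_s,z'_s)$ be a small chart of $Z_j$ centred at $(z_j,z_j')$. Write $P_s=P(z_s)$ and $R_s=R(z'_s)$, and let $\theta_s$ be the M\"obius map of $z'_s$. Using the coordinates and gauges of Lemma \ref{caps}, we regard $z_s$ and $z'_s$ as data for $A^o$ and $A^i$; the frame of $z_s$ is orthonormalised for $g$.

The normal coordinates of $g$ and the radial gauge of $A^o$ based at $z_s$ define a bundle map near $x=0$, close to the identity. Cut it off to an automorphism $\Phi_s$ supported in $\{|x|<\delta/2\}$, covering a diffeomorphism $\varphi_s$. In the same way, choose an automorphism $\Theta_s$ supported in $\{|y|<\delta/2\}$, covering a diffeomorphism $\vartheta_s$ equal to $\theta_s$ on $\{|y|\le\delta/4\}$. We require that $\Theta_s^*A^i$ be, near $y=0$, in the radial gauge given by $z_s'$. These maps can be chosen smooth in $s$, equal to the identity at $s=0$, and smoothly convergent as $k\to\infty$. Put
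\[
\Psi_s^o=(g_s^o,A_s^o)=(\varphi_s^*g,\Phi_s^*A^o),\qquad
\Psi_s^i=(g^i_s,A_s^i)=(\vartheta_s^*|dy|^2,\Theta_s^*A^i).
\]
Each pair solves the Yang--Mills equation on its ball, with energy independent of $s$. By construction,
\begin{equation}\label{jets}
\begin{gathered}
(g^o_s)_{ab}=\delta_{ab}-\tfrac13\big(\Rm_{acbd}(z_s)+o(1)\big)x_cx_d+O(|x|^3),\\
A_s^o=|x|^2\big(\alpha_{P_s}+o(1)\big)+O(|x|^3),\qquad A_s^i=|y|^2\big(\alpha_{R_s}+o(1)\big)+O(|y|^3).
\end{gathered}
\end{equation}
All $s$-derivatives of $\Psi_s^o$ are $O(|x|^2)$, and those of $\Psi_s^i$ are $O(|y|^2)$.

The map $\sigma_s=\theta_s^{-1}\circ\vartheta_s$ is the identity on $\{|y|\le\delta/4\}$, so the chart $\xi$ turns it into a diffeomorphism of $M$. Let $\chi$ be a cut-off function equal to $1$ on $[0,\delta/2]$ and to $0$ on $[3\delta/4,\infty)$. Define on $M$
\begin{equation}\label{family}
\begin{gathered}
\Sigma_s=\varphi_s\circ\sigma_s,\qquad g_s=\Sigma_s^*g=\sigma_s^*g_s^o,\\
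A_s=A+\chi(|y|)(A_s^o-A^o)+\chi(|x|)(A_s^i-A^i).
\end{gathered}
\end{equation}
Each increment is read as an adjoint-valued form in its own trivialisation. Both are supported in $\cN$.

\begin{proposition}\label{energy}
As $k\to\infty$, in $C^2$ near $s=0$,
\[
\lambda^{-2}\big(\YM(g_s,A_s)-\YM(g,A)\big)\longrightarrow W_j(z_s,z_s')-W_j(z_j,z'_j).
\]
\end{proposition}

\begin{proof}
Below, ``const'' denotes quantities independent of $s$. Nothing depends on $s$ outside $D_j$.

\emph{The outer half.} On $\Omega=\{\sqrt\lambda\le|x|\le\delta\}$ we have $g_s=g_s^o$ and $A_s=A_s^o+w_s$, where $w_s=w+\chi(|x|)(A_s^i-A^i)$. The form $w_s$ is $O(|y|^2)$ and vanishes on $\{|x|=\delta\}$. By Lemma \ref{middle} and \eqref{jets}, $w_s/\lambda\to e^{-2\tau}\alpha_{R_s}$. Since $|y|\le|x|$ on $\Omega$,
\[
\YM_\Omega(g_s,A_s)=\YM_\Omega(\Psi_s^o)+\int_\Omega\langle F_{A_s^o},d_{A_s^o}w_s\rangle_{g^o_s}+\frac12\int_\Omega|dw_s|^2+O\Big(\int_\Omega|x|^2|y|^4\Big).
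\]
The error is $O(\lambda^3)$. The first term is a constant minus the energy of $\Psi_s^o$ in $\{|x|\le\sqrt\lambda\}$, so it equals $\mathrm{const}-\frac{\pi^2}4\lambda^2|P_s|^2+o(\lambda^2)$. As $\Psi_s^o$ is Yang--Mills, the second term is a boundary integral over $\{\tau=0\}$. It equals $-2\lambda^2\langle\alpha_{P_s},\alpha_{R_s}\rangle_{L^2}+o(\lambda^2)$. By dominated convergence, the third is $\frac{\pi^2}4\lambda^2|R_s|^2+o(\lambda^2)$. With \eqref{alpha},
\begin{equation}\label{half}
\YM_\Omega(g_s,A_s)=\mathrm{const}+\tfrac{\pi^2}4\lambda^2\big(|R_s|^2-|P_s|^2-2\langle P_s,R_s\rangle\big)+o(\lambda^2).
\end{equation}

\emph{The inner half with a flat metric.} On $\Omega'=\{|x|\le\sqrt\lambda\}$, first replace $g_s$ by $\sigma_s^*|dx|^2$. This metric is conformal to $g_s^i$, since $\theta_s$ is conformal. The energy in $\{|y|\ge\delta\}$ is then constant. On $\{\sqrt\lambda\le|y|\le\delta\}$ the previous computation applies with $x$ and $y$ exchanged, and gives \eqref{half} with $P_s$ and $R_s$ exchanged. The two halves add up to $\mathrm{const}-\pi^2\lambda^2\langle P_s,R_s\rangle+o(\lambda^2)$.

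\emph{The cost of the replacement.} We work in the Euclidean chart $\xi$. On $\cN\cap\Omega'$ we have $|F_{A_s}|\le C|\xi|^{-4}$. Hence $\int_{\Omega'}(1+|\xi|^2)|F_{A_s}|^2d\xi$ is bounded, with uniformly small tails. The derivative of $\YM$ along a variation $S$ of the metric is $-\frac12\int T_{ab}S_{ab}$. Pushing forward by $\sigma_s$ and using \eqref{jets}, we obtain
\[
\YM_{\Omega'}(g_s,A_s)-\YM_{\Omega'}(\sigma_s^*|dx|^2,A_s)=\frac{\lambda^2}6\Rm_{acbd}(z_s)\int_{\Omega'}T_{ab}(\sigma_{s*}A_s)\,\xi_c\xi_d\,d\xi+o(\lambda^2).
\]
Up to gauge, $\sigma_{s*}A_s$ converges to $\theta_s^*B_j$ away from the images of the nodes.

We claim that the limiting stress-energy measure has no atoms at these points. The stress-energy tensor of $A$ is bounded in $L^1$ and is divergence free for metrics tending smoothly to $|d\xi|^2$. So any weak limit $T(B_j)+\sum_i c_i\delta_{q_i}$ is divergence free. Since $T(B_j)$ is too, the matrices $c_i$ vanish. Near the $q_i$ we have $A_s=A$ and $\sigma_s$ is conformal, so the claim follows for every $s$. The integral above therefore converges to the one in \eqref{W}.

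This proves pointwise convergence. Derivatives in $s$ fall only on $\Psi_s^o$, $\Psi_s^i$ and $\sigma_s$. They preserve the bounds $O(|x|^2)$ and $O(|y|^2)$ used above, as well as the bound $O(\lambda^2(1+|\xi|^2))$ for the relative difference between $g_s$ and $\sigma_s^*|dx|^2$. Each non-constant term is therefore $O(\lambda^2)$ in $C^3$ with respect to $s$, and the Arzel\`a--Ascoli theorem gives convergence in $C^2$.
\end{proof}

Lift $\Sigma_s$ to the bundle by $A$-parallel transport along the paths $t\mapsto\Sigma_{ts}(p)$. Then $\Sigma_{s*}A_s$ is a family of connections through $A$, with $\YM(g,\Sigma_{s*}A_s)=\YM(g_s,A_s)$. Let $u^j(\zeta)$ be its derivative at $s=0$ in the direction $\zeta$. It is linear in $\zeta$ and supported in $D_j$. Since $A$ is critical, Proposition \ref{energy} gives
\begin{equation}\label{diag}
dW_j(z_j,z_j')=0,\qquad\lambda^{-2}Q_A(u^j(\zeta))\to H_j(\zeta).
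\end{equation}

\subsection{Almost orthogonality}

Let $|\zeta|\le1$ and $u=u^j(\zeta)$. A dot denotes the derivative at $s=0$ in the direction $\zeta$. We write $\Psi=(g,A)$, and $\dot\Psi=(\dot g,\dot A)$ for the derivative of \eqref{family}. The derivative of $\int\langle F_A,d_Aa\rangle_g\mathrm{vol}_g$ with respect to $\Psi$ in a direction $(S,b)$ is
\[
\mathcal B_\Psi((S,b),a)=Q_A(b,a)+\int\fq_S(F_A,d_Aa).
\]
Here $\fq_S$ is a density-valued symmetric bilinear form, linear in the trace-free part of $g^{-1}S$. Diffeomorphism invariance and the criticality of $A$ give, for every $a$ and every vector field $Y$,
\begin{equation}\label{inv}
Q_A(u,a)=\mathcal B_\Psi(\dot\Psi,a),\qquad\mathcal B_\Psi((\mathcal L_Yg,\iota_YF_A),a)=0 .
\end{equation}
On $\{|y|\ge\delta/2\}$ the map $\sigma_s$ is M\"obius. So \eqref{jets} shows that, for every $m$,
\begin{equation}\label{core}
\fq_{\dot g}=O(\lambda^2)\quad\text{in }C^m\text{ on }\{|y|\ge\delta/2\},\text{ in the chart }\xi .
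\end{equation}

\begin{lemma}\label{jacobi}
For every $a$, we have $|Q_A(u,a)|\le C\lambda^2\ell\,[a]_k$.
\end{lemma}

\begin{proof}
By linearity we may suppose that $\zeta$ moves only $z$ or only $z'$.

In the first case, put $a_1=\chi(|x|)\chi(2|y|)a$ and $a_2=a-a_1$. By H\"older's inequality, $[a_1]_k+[a_2]_k\le C[a]_k$. On the support of $a_2$ we have $\dot\Psi=O(\lambda^2)$, and $\dot A$ vanishes outside a part of $\cN$ of bounded length. So $|\mathcal B_\Psi(\dot\Psi,a_2)|\le C\lambda^2[a]_k$.

On the support of $a_1$ we have $\dot\Psi=\dot\Psi^o$. Moreover $\mathcal B_{\Psi_0^o}(\dot\Psi^o,a_1)=0$, since every $\Psi^o_s$ is Yang--Mills. As $\Psi-\Psi_0^o=O(|y|^2)$ and $\dot\Psi^o=O(|x|^2)$ in $C^1$,
\[
|\mathcal B_\Psi(\dot\Psi,a_1)|\le C\int_{\cN}|x|^2|y|^2\big(|a_1|+|d_Aa_1|\big)\le C\lambda^2\ell\,[a]_k .
\]

In the second case, exchange $x$ and $y$. The estimate for $a_2$ now uses \eqref{core}. On the support of $a_1$ we have $\Psi-\Psi_0^i=O(|x|^2)$, $\dot\Psi^i=O(|y|^2)$ and $\dot\Psi-\dot\Psi^i=O(\lambda^2)$, which gives the same bound.
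\end{proof}

Different necks may have unrelated lengths, and $[u]_k$ need not be bounded. So Lemma \ref{jacobi} alone does not control the coupling between two necks. The next lemma does.

\begin{lemma}\label{metric}
Let $S$ be a symmetric $2$-tensor on $D_j$ with $\|S\|_{C^3}\le1$ in the coordinates $x$. Then $m(S):=\int\fq_S(F_A,d_Au)=O(\lambda)$.
\end{lemma}

\begin{proof}
Any affine symmetric tensor equals $\mathcal L_Y|dx|^2$ for a polynomial field $Y$ of degree at most two with $Y(0)=0$. Cutting $Y$ off inside $D_j$, we write $S=S'+\mathcal L_Yg$, where $S'=O(|x|^2)$ and $\partial_xS'=O(|x|)$.

Pulling back by $\Sigma_s$ shows that $m(S')$ is the derivative at $s=0$ of
\[
\frac12\int_{D_j}\fq_{\Sigma_s^*S'}(F_{A_s},F_{A_s}),
\]
where $\fq$ is computed with $g_s$. At $s=0$, the tensor $\Sigma_s^*S'$ and its $s$-derivative are $O(|x|)$. So the ball $\{|y|\ge\delta/4\}$ contributes $O(\lambda)$. On the rest of $D_j$ we have $\Sigma_s=\varphi_s$, and $A_s-A_s^o=O(|y|^2)$ together with its $s$-derivative. Replacing $A_s$ by $A^o_s$ there costs $O(\int_{\cN}|x||y|^2)=O(\lambda)$. For $\Psi_s^o$ and $\varphi_s^*S'$, the integral over the whole ball $\{|x|\le\delta\}$ is independent of $s$, and the part $\{|x|\le4\lambda/\delta\}$ contributes $O(\lambda^4)$. Hence $m(S')=O(\lambda)$.

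By \eqref{inv}, $m(\mathcal L_Yg)=-Q_A(u,\iota_YF_A)$. Use a cut-off to write $Y=Y_1+Y_2$, with $Y_1$ supported in $\{|y|\le2\delta\}$ and $Y_2$ in $\{|y|\ge\delta\}$. Since $Y(0)=0$, the field $Y_1$ is $C^1$-bounded on the cylinder and $Y_2$ is $C^1$-bounded in the chart $\xi$. Lemma \ref{caps} and the smooth convergence on $\{\delta\le|y|\le2\delta\}$ give $[\iota_{Y_1}F_A]_k\le C$. So $Q_A(u,\iota_{Y_1}F_A)=O(\lambda^2\ell)$ by Lemma \ref{jacobi}.

On the support of $Y_2$ we have $\dot A=0$. By the Bianchi identity, $d_A\iota_{Y_2}F_A$ is the covariant Lie derivative of $F_A$. Hence \eqref{inv} and \eqref{core} give
\[
Q_A(u,\iota_{Y_2}F_A)=\int\fq_{\dot g}(F_A,d_A\iota_{Y_2}F_A)=-\frac12\int(\mathcal L_{Y_2}\fq_{\dot g})(F_A,F_A)=O(\lambda^2).\qedhere
\]
\end{proof}

We can now treat all the necks together. Let $\mathcal T=\bigoplus_jT_{(z_j,z_j')}Z_j$ and $H=\bigoplus_jH_j$. For $\zeta=(\zeta_j)\in\mathcal T$, put $U_k\zeta=\sum_ju^j(\zeta_j)/\lambda_k^j$.

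\begin{theorem}\label{necks}
For $\zeta\in\mathcal T$ and every $a$,
\[
Q_{A_k}(U_k\zeta)=H(\zeta)+o(1)|\zeta|^2,\qquad|Q_{A_k}(U_k\zeta,a)|\le o(1)\,|\zeta|\,\|a\|_k .
\]
\end{theorem}

\begin{proof}
The second estimate follows from Lemma \ref{jacobi} and \eqref{sob}. By \eqref{diag}, the first reduces to $Q_{A_k}(u^j,u^l)=o(\lambda_k^j\lambda_k^l)$ for $l\ne j$.

If neither vertex descends from the other, then $D_j\cap D_l=\emptyset$. Suppose that $l$ descends from $j$. Then $D_l$ lies in the ball $\{|y|\ge\delta\}$ of $j$. There the variation $(\dot g,\dot A)$ attached to $j$ has $\dot A=0$, so by \eqref{inv}
\[
Q_{A_k}(u^j,u^l)=\int\fq_{\dot g}(F_{A_k},d_{A_k}u^l).
\]
The bound \eqref{core} remains valid in the coordinates $x$ of $l$, because $\rho_k^{l^-}\le\rho_k^j$. Lemma \ref{metric}, applied to $l$, bounds the integral by $C(\lambda_k^j)^2\lambda_k^l$.
\end{proof}

\section{Morse index semi-continuity}

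\subsection{The two inequalities}

The criticality of $(z_j,z_j')$ was proved in \eqref{diag}. Let $\mathcal T^+$ and $\mathcal T^-$ be maximal subspaces of $\mathcal T$ on which $H$ is positive and negative definite respectively.

\begin{proof}[Proof of \eqref{lower}]
Points have zero $W^{1,2}$-capacity. So $Q_{B_j}$ is negative definite on a space $V_j$ of dimension $\ind(B_j)$ made of smooth forms with compact support in $X_j^*$. The charts and gauges of Definition \ref{tree} transfer $a=(a_j)\in\bigoplus V_j$ linearly to a form $a^k$ on $M$, whose pieces have disjoint supports. We have $\|a^k\|_k\le C|a|$ and $Q_{A_k}(a^k)\to\sum_jQ_{B_j}(a_j)$. By Theorem \ref{necks},
\[
Q_{A_k}(a^k+U_k\zeta)\longrightarrow\sum_jQ_{B_j}(a_j)+H(\zeta).
\]
The limit is negative definite on the finite-dimensional space $\bigoplus V_j\oplus\mathcal T^-$. So is the left-hand side for $k$ large.
\end{proof}

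The upper bound rests on a compactness argument in the spirit of \cite{HL}. Let $n$ be the right-hand side of \eqref{GL2}.

\begin{lemma}\label{coercive}
There is $c>0$ such that, for $k$ large, $\cQ_{A_k}\ge c\|\cdot\|_k^2$ on a subspace $E_k$ of codimension at most $n$.
\end{lemma}

\begin{proof}
By \eqref{weitz}, $\cQ_{A_k}=\|\cdot\|_k^2-K_k$, where $K_k(a)=\int\langle(1-\mathrm{Ric}-\mathcal F_{A_k})a,a\rangle$ is a compact form. Let $\cH_\infty=\bigoplus_j\cH_j$. Here $\cH_0=W^{1,2}(M)$ has the squared norm $\|\nabla_{B_0}a\|_{L^2}^2+\|a\|_{L^2}^2$, and for $j\ge1$, $\cH_j$ is the space of Lemma \ref{framed}. Likewise $\cQ_\infty:=\bigoplus\cQ_{B_j}=\|\cdot\|^2-K_\infty$, with $K_\infty$ compact. By Lemma \ref{framed}, $\cQ_\infty$ is positive definite on a subspace of codimension $n$.

Suppose that the lemma fails. By the spectral theorem, along a subsequence there are linear isometries $I_k$ from $\R^{n+1}$ into $(W^{1,2},\|\cdot\|_k)$ such that $K_k(I_kv)\ge1-o(1)$ for all unit vectors $v$.

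The norms $\|a\|_{L^4}$ and $\|\nabla_Aa\|_{L^2}$ are scale invariant. By \eqref{sob}, after extraction, $I_kv$ converges weakly in $W^{1,2}_{\rm loc}(X_j^*)$ in the chart of each $j$. The limits lie in $L^4$ and have gradient in $L^2$, so cutting off near the nodes shows that they belong to $\cH_j$. This defines a linear map $I:\R^{n+1}\to\cH_\infty$. Compact parts of the different $X_j^*$ eventually have disjoint images in $M$, so $\|Iv\|\le|v|$.

We claim that $K_k(I_kv)\to K_\infty(Iv)$. The term with $1-\mathrm{Ric}$ converges by Rellich's theorem and the $L^4$ bound. The curvature term converges on compact parts of each $X_j^*$, again by Rellich's theorem. On the necks it is at most $C\|F_{A_k}\|_{L^2(\text{necks})}\|I_kv\|_{L^4}^2$, which is negligible by condition 3. This proves the claim.

Hence $K_\infty(Iv)\ge1\ge\|Iv\|^2$ for unit $v$. So $I$ is injective and $\cQ_\infty\le0$ on its image, which has dimension $n+1$. This is a contradiction.
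\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $L_k\subset\ker d_{A_k}^*$ be a space of dimension $\varsigma(A_k)$ on which $Q_{A_k}\le0$. Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker d^*_{A_k}$. Suppose that $(a,b,\zeta)\in L_k\oplus\mathcal G_k\oplus\mathcal T^+$ satisfies
\[
v:=a+b+\Pi U_k\zeta\in E_k .
\]
Then $b$ is the $L^2$-projection of $v$ onto $\im d_{A_k}$. By Lemma \ref{gauge}, $\|d^*_{A_k}v\|_{L^2}=\|d^*_{A_k}b\|_{L^2}\le o(1)\|v\|_k$. Hence $Q_{A_k}(v)\ge(c-o(1))\|v\|^2_k$. Since $a=v-U_k\zeta$ modulo $\im d_{A_k}$, Theorem \ref{necks} gives, for some $c'>0$ and $k$ large,
\[
0\ge Q_{A_k}(a)=Q_{A_k}(v)-2Q_{A_k}(U_k\zeta,v)+Q_{A_k}(U_k\zeta)\ge c'\big(\|v\|_k^2+|\zeta|^2\big).
\]
So $v=0$ and $\zeta=0$, and then $a=b=0$. Thus $L_k\oplus\mathcal G_k\oplus\mathcal T^+$ injects into $W^{1,2}/E_k$, and
\[
\varsigma(A_k)+\stab(B_0)-\stab(A_k)+n_+(H)\le n .
\]
This is \eqref{upper}, and Theorem \ref{main} is proved.
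\end{proof}

\subsection{The need for the correction terms}\label{examples}

At an anti-self-dual connection $Q_A(a)=2\|d_A^+a\|_{L^2}^2$, so $\nul(A)$ is the dimension of the first cohomology group of the deformation complex. On the round sphere the second group vanishes. The index computation of \cite[\S\S6, 8]{AHS} then gives, for a self-dual or anti-self-dual $\Sp(r)$ connection of absolute charge $\kappa\ge0$,
\begin{equation}\label{AHS}
\ind(A)=0,\qquad\nul(A)-\stab(A)=4(r+1)\kappa-r(2r+1).
\end{equation}
For $\Sp(1)=\SU(2)$ the last number is $8\kappa-3$.

\begin{proof}[Proof of Theorem \ref{sharp}]
1. All $B_j$ are anti-self-dual, and by condition 3 their charges add up to that of $A_k$. So \eqref{AHS} gives
\[
\varsigma(A_k)-\stab(A_k)=\sum_{j=0}^N\big(\varsigma(B_j)-\stab(B_j)\big)+3N,
\]
that is, $\varsigma(A_k)=\sum\varsigma(B_j)+\gamma_k$. All indices vanish, so Theorem \ref{main} forces $H_j=0$.

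Now take the 't Hooft instantons with potentials $1+|x-x_0|^{-2}+k^{-2}|x|^{-2}$, where $x_0\neq0$. They have charge two, and they converge to a unit instanton with one unit bubble. Here $\varsigma(A_k)=13$, while $\varsigma(B_0)+\varsigma(B_1)=10$.

\medskip
2. Let $J_0$ be a self-dual unit $\Sp(1)$ instanton. Let $J_{1,k},\dots,J_{N,k}$ be anti-self-dual unit instantons concentrating at distinct points $q_1,\dots,q_N$. The connection
\[
A_k=J_0\oplus J_{1,k}\oplus\dots\oplus J_{N,k}
\]
is Yang--Mills for $G=\Sp(N+1)\supset\Sp(1)^{N+1}$, and $\stab(A_k)=0$. Its limits $B_0,\dots,B_N$ are unit instantons in the successive factors. So $\stab(B_j)=\dim\Sp(N)=N(2N+1)$, and \eqref{AHS} gives $\ind(B_j)=0$ and $\nul(B_j)=5$. Also
\[
\gamma_k=N(N+1)(2N+3)-(N+1)N(2N+1)=2N(N+1).
\]
The Jacobi fields of $J_0$ and those of the anti-self-dual $\Sp(N)$ connection $\bigoplus_{j\geq1} J_{j,k}$ are Jacobi fields of $A_k$. By \eqref{AHS},
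\begin{equation}\label{nulllow}
\nul(A_k)\ge5+2N^2+3N .
\end{equation}

We now examine $H_j$. An instanton has $T=0$, so only the first term of \eqref{W} remains. Inversion reverses orientation, so $B_j$ is self-dual in the coordinates $y$. At every point, the curvature of a self-dual unit instanton on $\R^4$ is conjugate to a positive multiple of one fixed form $\sum_a\omega_a\otimes e_a$. Here $(\omega_a)$ and $(e_a)$ are orthonormal bases of $\Lambda^+$ and $\im\mathbb H$. We may therefore assume that $P$ and $R$ are such multiples, placed in the diagonal entries $0$ and $j$ respectively.

Conjugate $R$ by the exponential of the matrix with entry $c\in\mathbb H$ at $(0,j)$ and $-\bar c$ at $(j,0)$. The $(0,0)$ entry of the result is $cR\bar c+O(|c|^4)$. For some $\mu>0$, it follows that
\[
W_j=-\mu\sum_a\langle e_a,ce_a\bar c\rangle+O(|c|^4)=-\mu\big(3(\operatorname{Re}c)^2-|\im c|^2\big)+O(|c|^4).
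\]
So $n_-(H_j)\ge1$ and $n_+(H_j)\ge3$. Theorem \ref{main} yields
\[
\ind(A_k)\ge N,\qquad\varsigma(A_k)\le5(N+1)+2N(N+1)-3N=N+(5+2N^2+3N).
\]
In view of \eqref{nulllow}, all these inequalities are equalities.
\end{proof}

\begin{remark}\label{noformula}
The limit does not determine the index in general, even when $N=0$. On $S^2\times T^2$, with a small flat torus, consider the reducible Yang--Mills $\SU(2)$ connections on $L\oplus L^{-1}$. Here $L$ is the degree one monopole of $S^2$ twisted by a flat line bundle of $T^2$. If the twist is trivial, the connection is unstable, as it is on $S^2$. If $L^2$ has holonomy $-1$ along a generator of $\pi_1(T^2)$, the Laplacian of the small torus dominates the curvature term in \eqref{weitz} on $L^2$-valued forms, and the connection is stable. So the index is not locally constant along this smooth family, and two sequences with the same limit can have different indices.
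\end{remark}

\appendix
\section{Filling in the ends of a neck}\label{app}

We prove Lemma \ref{caps}. In this appendix, constants are independent of $\delta$ and $k$. Let $\varepsilon$ be $\delta^2$ plus the $L^2$ norm of $F_A$ on $\{|x|\le4\delta,\ |y|\le4\delta\}$. It is as small as we wish when $\delta$ is small and $k$ large.

We use the decay estimate for Yang--Mills fields of small energy on an annulus \cite{Rade,GP}. The version in \cite[Theorem 2.1]{WY} is uniform in the metric. Together with $\varepsilon$-regularity, it gives
\begin{equation}\label{decay}
|\nabla_A^mF_A|\le C_m\,\varepsilon\big(e^{-2t}+e^{2(t-\ell)}\big)\quad\text{on }\cN=[0,\ell]\times S^3,
\end{equation}
where $t=\log(\delta/|x|)$.

\medskip\noindent
\emph{Construction of $A^o$.} This is a Yang--Mills replacement in the sense of \cite{BK}. Write $B_{j^-}$ in a Coulomb gauge near $q_j$. Trivialise the bundle of $A$ near $\{|x|=\delta\}$ so that $A$ converges to this form. On $\{|x|\le\delta\}$ consider the problem
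\[
d_{A'}^*F_{A'}+d_{A'}d^*A'=0,\qquad A'_{\rm tan}=A_{\rm tan}\ \text{ and }\ d^*A'=0\ \text{ on the boundary}.
\]
After rescaling to the unit ball, the data are small and the metric is close to the flat one. The linearisation at $0$ is the Hodge Laplacian with relative boundary conditions, which is invertible on $1$-forms on a ball. The implicit function theorem gives a unique small solution in $C^{2,\alpha}$. By uniqueness and Schauder estimates, it converges smoothly to $B_{j^-}$.

Applying $d_{A'}^*$ to the equation gives $d_{A'}^*d_{A'}(d^*A')=0$. So $d^*A'=0$ and $A'$ is Yang--Mills. Let $A^o$ be $A'$ in radial gauge; then $A^o=O(\varepsilon e^{-2t})$ with derivatives. Apply the same gauge change to $A$ on $\{t=0\}$, and extend the trivialisation by parallel transport along rays. Then $w=A-A^o$ has no $dt$ component and vanishes at $t=0$. Integrating $\partial_tA=\iota_{\partial_t}F_A$ with \eqref{decay}, one derivative at a time, gives $\|w\|_{C^7(\cN)}\le C\varepsilon$.

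\medskip\noindent
\emph{A linear estimate.} Let $f=d^*dw$, for the product metric. Let $\cN_t$ be the part of $\cN$ within distance $1$ of the slice $t$, and set
\[
\nu(t)=\|w\|_{W^{5,2}(\cN_t)}+\|dw\|_{W^{5,2}(\cN_t)},\qquad J(t)=\|f\|_{W^{4,2}(\cN_t)} .
\]
We claim that
\begin{equation}\label{lin}
\nu(t)\le C\varepsilon e^{2(t-\ell)}+C\int_0^\ell\min\big(1,e^{2(t-t')}\big)J(t')\,dt'.
\end{equation}
Split $w=w_1+w_2$ into coexact and exact parts on each slice. Split the tangential part of $f$ as $f_1+f_2$ in the same way. Then
\[
-\partial_t^2w_1+\Delta_{S^3}w_1=f_1,\qquad-\partial_t^2w_2=f_2,\qquad d_{S^3}^*\partial_tw_2=f(\partial_t).
\]
The last two equations give $\|\partial_tw_2\|_{W^{5,2}(\cN_t)}\le CJ(t)$. Since $w_2(0)=0$ and $dw_2=dt\wedge\partial_tw_2$, integration in $t$ proves \eqref{lin} for $w_2$.

The Hodge Laplacian of $S^3$ is at least $4$ on coexact $1$-forms. So $r(t)=\|w_1(t)\|_{L^2(S^3)}$ satisfies $r''\ge4r-\|f_1(t)\|_{L^2}$ weakly, with $r(0)=0$ and $r(\ell)\le C\varepsilon$. By the maximum principle,
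\[
r(t)\le C\varepsilon e^{2(t-\ell)}+\frac14\int_0^\ell e^{-2|t-t'|}\|f_1(t')\|_{L^2}\,dt' .
\]
Local $W^{6,2}$ estimates for the Dirichlet problem now give \eqref{lin} for $w_1$.

\medskip\noindent
\emph{The nonlinear terms.} Subtract the equations $d(*F)+[A\wedge*F]=0$ satisfied by $A$ and $A^o$. Second derivatives of $w$ occur only through $dw$, and $W^{4,2}(\cN_t)$ is an algebra. Since $\nu\le C\varepsilon$, we obtain
\begin{equation}\label{nonlin}
J(t)\le C\kappa(t)\big(\nu(t)+\varepsilon e^{2(t-\ell)}\big),\qquad\kappa(t)=\varepsilon\big(e^{-2t}+e^{2(t-\ell)}\big)+\nu(t).
\end{equation}
Let $\Lambda_p=\sup_te^{p(\ell-t)}\nu(t)$. By \eqref{lin} and \eqref{nonlin},
\[
\Lambda_1\le C\varepsilon+C(\Lambda_1+\varepsilon)\sup\kappa,\qquad
\Lambda_2\le C\varepsilon+C(\Lambda_2+\varepsilon)\int_0^\ell\kappa .
\]
As $\sup\kappa\le C\varepsilon$, the first inequality gives $\Lambda_1\le C\varepsilon$. Hence $\int\kappa\le C\varepsilon$, and the second gives $\Lambda_2\le C\varepsilon$. Since $|y|=\delta e^{t-\ell}$ and $W^{5,2}\subset C^2$, this is the required bound on $w$.

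\medskip\noindent
\emph{The inner end.} Repeat the argument with $t=\log(\delta/|y|)$, using the metric $|dy|^2$ to construct $A^i$. The only change is that $A$ and $A^i$ are Yang--Mills for conformal classes which differ by $O(|x|^2)=O(\varepsilon e^{2(t-\ell)})$. This adds to $f$ a term of size $\varepsilon e^{2(t-\ell)}(\varepsilon e^{-2t}+\nu(t))$, which \eqref{nonlin} already allows for. Hence $w'=O(|x|^2)$. \qed

\end{document}
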